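\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\setlist[itemize]{itemsep=0pt}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Bilateral Trades, Obvious Group Manipulations,\\ and Top Trading Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Doi, Ikeda, and Nakamura characterized the Top Trading Cycles mechanism by individual rationality, the absence of obvious group manipulations, and either pair efficiency or ontoness. We show that, in place of the last axiom, it suffices that every allocation made of disjoint two-agent swaps be chosen at some profile. None of these allocations can be omitted. We also show that their theorem holds on a preference domain if and only if any two objects can be ranked first and second, and we extend its pair efficiency part to strictly more domains than those on which strategy-proofness yields the same characterization.
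\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper asks how much must be assumed about efficiency and about preferences before a weak group incentive condition determines the mechanism in the housing market of \citet{shapley1974cores}. The benchmark results single out the Top Trading Cycles mechanism (TTC). Among individually rational mechanisms, only TTC is strategy-proof and Pareto efficient \citep{ma1994}, only TTC is strategy-proof and pair efficient \citep{ekici2024}, and only TTC is group strategy-proof and onto \citep{takamiya2001}.

\citet{troyan2020} call a manipulation obvious when it improves the manipulator's best or worst possible outcome. \citet{doi2026} carried this idea over to coalitions and defined mechanisms that are \textit{not obviously group manipulable (NOGM)}. Their main theorem says that, on the full domain, an individually rational NOGM mechanism is TTC as soon as it is pair efficient or onto. They also proved the pair efficiency version on the single-dipped domain.

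Our main result replaces both efficiency hypotheses by the weakest possible condition on the range. Call an allocation \textit{bilateral} if it arises from the endowments by one or more disjoint two-agent swaps. We show that an individually rational NOGM mechanism whose range contains the bilateral allocations is TTC. Conversely, for each bilateral allocation we construct an individually rational NOGM mechanism whose range misses that allocation and no other. Under group strategy-proofness, the $\binom n2$ allocations with a single swap are already enough, whereas Takamiya's theorem assumes all $n!$ allocations.

We then vary the domain. The theorem of \citet{doi2026} holds on a domain if and only if any two objects can be ranked first and second. Its pair efficiency part, together with a suitable form of its ontoness part, extends to every domain satisfying the top-two condition of \citet{goel2026}, which covers both the full and the single-dipped domains. It is natural to conjecture that this condition is also necessary for the pair efficiency part. We disprove this for every market with at least four agents.

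Apart from \citet{doi2026}, two papers are especially close to ours. \citet{goel2026} proved that the characterizations of Ma and Ekici hold exactly on the top-two domains. NOGM and strategy-proofness are logically independent, so neither direction of their result applies here, but we borrow two of their ideas. Our Lemma~\ref{lem:insert} adapts their induction along a trading cycle. Our counterexample for Theorem~\ref{thm:exact} follows theirs in giving one agent her second choice so as to run a longer cycle. \citet{ekiciyenmez2026} characterized TTC by strategy-proofness and rationality axioms for individuals and pairs. Their axioms require certain swaps at every profile of a given form, whereas ours require each bilateral allocation at one unspecified profile. Step~2 in the proof of our Lemma~\ref{lem:chain} uses a longer version of the three-agent cyclic profile with which they rule out two-way exchange.

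Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:con} lists what remains open. Appendix~A develops the tools, Appendix~B proves the theorems, and Appendix~C treats the domain that separates NOGM from strategy-proofness.

\section{Model}
\label{sec:model}

There are agents $N=\{1,\dots,n\}$, where $n\ge3$, and objects $O=\{o_1,\dots,o_n\}$. Agent $i$ owns $o_i$, and $O_S=\{o_i\mid i\in S\}$. A \textit{trade} of a coalition $S\subseteq N$ is a bijection $y:S\to O_S$. An \textit{allocation} is a trade of $N$, and $\mathcal A$ is the set of allocations. An allocation $x$ \textit{executes} a trade $y$ of $S$ if $x_i=y_i$ for all $i\in S$.

The \textit{cycle} $(i_1\,\cdots\,i_k)$ is the trade that gives $o_{i_{\ell+1}}$ to $i_\ell$, with indices modulo $k$. It is a \textit{loop} if $k=1$ and a \textit{swap} if $k=2$. Every trade decomposes into disjoint cycles. We use the same symbol for a cycle and its set of agents, and we write $y+z$ for the union of trades of disjoint coalitions.

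Let $\mathcal P$ be the set of strict preferences over $O$, and let $\mathcal D\subseteq\mathcal P$ be nonempty. The weak relation associated with $\succ_i$ is $\succeq_i$. Given a profile $\succ$ and a trade $y$ of $S$, we write $y\succeq x$ if $y_i\succeq_i x_i$ for all $i\in S$. An allocation $b$ \textit{dominates $x$ for $S$} if $b_i\succeq_i x_i$ for all $i\in S$, strictly for at least one.

A \textit{mechanism} is a map $\varphi:\mathcal D^N\to\mathcal A$. It is \textbf{individually rational} if $\varphi_i(\succ)\succeq_i o_i$ always holds. It is \textbf{Pareto efficient} if $\varphi(\succ)$ is never dominated for $N$, and \textbf{pair efficient} if no two agents ever strictly prefer each other's assignments. It is \textbf{onto} if its range is $\mathcal A$. It is \textbf{group strategy-proof} if $\varphi(\succ'_S,\succ_{-S})$ never dominates $\varphi(\succ)$ for $S$ at $\succ$, and \textbf{strategy-proof} if this holds whenever $|S|=1$.

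For a report $\succ'_S\in\mathcal D^S$, let
\[
\Omega(\succ'_S)=\{\varphi(\succ'_S,\succ_{-S})\mid\ \succ_{-S}\in\mathcal D^{N\setminus S}\}.
\]
Fix true preferences $\succ_S$, and understand domination to be for $S$ at $\succ_S$. An element of $\Omega(\succ'_S)$ is \textit{best} if no element of this set dominates it, and \textit{worst} if it dominates no element of this set.

\begin{definition}[\citealp{doi2026}]
\label{def:nogm}
A mechanism is \textbf{NOGM} if there are no $S\subseteq N$ and $\succ_S,\succ'_S\in\mathcal D^S$ such that
\begin{itemize}
\item[(i)] some best element of $\Omega(\succ'_S)$ dominates every best element of $\Omega(\succ_S)$; or
\item[(ii)] some worst element of $\Omega(\succ_S)$ is dominated by every worst element of $\Omega(\succ'_S)$.
\end{itemize}
\end{definition}

In a \textit{run} of the TTC algorithm, every remaining agent points to the owner of her favorite remaining object. One cycle of this graph is executed and removed, and the step is repeated until nobody remains. All runs at $\succ$ give the same allocation $\tau(\succ)$, and TTC is the mechanism $\tau$. An allocation $x$ is in the \textit{core} if it executes every trade $y$ with $y\succeq x$. The core at $\succ$ is $\{\tau(\succ)\}$ \citep{roth1977}. On every domain, TTC is individually rational, Pareto efficient, and group strategy-proof \citep{bird1984,papai2000}, and group strategy-proofness implies NOGM \citep[Appendix~C]{doi2026}.

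We use four domain conditions. The domain $\mathcal D$ is \textit{top-attainable} if each object is ranked first by some preference in $\mathcal D$. It has a \textit{free pair} (resp.\ \textit{free triple}) \textit{at the top} if every list of two (resp.\ three) distinct objects is the beginning of some preference in $\mathcal D$; see \citet{chatterji2011} and \citet{chatterji2014}. Finally, for nonempty $K\subseteq N$, let $T(K)$ be the set of $i\in K$ such that some preference in $\mathcal D$ ranks $o_i$ first within $O_K$. The \textit{top-two condition} \citep{goel2026} holds \textit{within $K$} if, for all distinct $i,j\in T(K)$, some preference in $\mathcal D$ ranks $o_i$ first and $o_j$ second within $O_K$. The domain satisfies the top-two condition if it holds within every $K$. A free pair at the top implies both top-attainability and the top-two condition.

\section{Characterizations}
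\label{sec:results}

\subsection{The Weakest Range Condition}

An allocation is \textit{bilateral} if it has at least one swap and no cycle of length three or more.

\begin{definition}
A mechanism is \textbf{bilaterally onto} if its range contains every bilateral allocation.
\end{definition}

With ten agents, this condition concerns $9{,}495$ of the $3{,}628{,}800$ allocations. It clearly follows from ontoness. Given a free pair at the top, it also follows from individual rationality and pair efficiency. Indeed, take a bilateral allocation $m$, and let each agent $i$ rank $m_i$ first and, if $m_i\ne o_i$, rank $o_i$ second. Then $m$ is the only individually rational and pair efficient allocation. Part~(a) of the next theorem therefore contains both characterizations in Theorem~1 of \citet{doi2026}.

\begin{theorem}
\label{thm:range}
Suppose that $\mathcal D$ has a free triple at the top, as is the case when $\mathcal D=\mathcal P$.
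\begin{itemize}
\item[(a)] A mechanism is individually rational, bilaterally onto, and NOGM if and only if it is TTC.
\item[(b)] For every bilateral allocation $m$, there is an individually rational NOGM mechanism whose range is $\mathcal A\setminus\{m\}$.
\end{itemize}
Consequently, for any $R\subseteq\mathcal A$, TTC is the only individually rational NOGM mechanism whose range contains $R$ if and only if $R$ contains every bilateral allocation.
\end{theorem}

To prove (a), we take an allocation with a cycle of length at least three and link its cycles into a chain, with the long cycle last. At the resulting profile, every other outcome is blocked by a trade that some coalition can already guarantee. This forces the allocation into the range. To prove (b), we break one swap of $m$ whenever TTC would choose $m$, and we let agents outside a deviating coalition influence which swap is broken.

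The same chain strengthens the theorem of \citet{takamiya2001}.

\begin{theorem}
\label{thm:gsp}
Suppose that $\mathcal D$ has a free triple at the top. An individually rational and group strategy-proof mechanism is TTC if and only if its range contains each of the $\binom n2$ allocations consisting of one swap and $n-2$ loops.
\end{theorem}

For $n\ge4$, NOGM cannot replace group strategy-proofness here, as Theorem~\ref{thm:range}(b) shows when $m$ has two swaps.

\subsection{Restricted Domains}

On many domains TTC is not onto, so ontoness has to be adapted. We call a mechanism \textbf{core-onto} if its range contains every allocation that is in the core at some profile in $\mathcal D^N$. The allocation need not be chosen at that same profile. On a top-attainable domain, this condition coincides with ontoness.

\begin{theorem}
\label{thm:toptwo}
Suppose that $\mathcal D$ satisfies the top-two condition. For a mechanism $\varphi$ on $\mathcal D^N$, the following are equivalent:
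\begin{itemize}
\item[(i)] $\varphi$ is individually rational, pair efficient, and NOGM.
\item[(ii)] $\varphi$ is individually rational, core-onto, and NOGM.
\item[(iii)] $\varphi$ is TTC.
\end{itemize}
\end{theorem}

The single-dipped domain satisfies the top-two condition, as does the set of linear extensions of any partial order on $O$ \citep{goel2026}. Thus Theorem~\ref{thm:toptwo} contains Theorems~1 and~2 of \citet{doi2026}, and it adds a characterization by the range on the single-dipped domain.

The next result identifies all domains on which their main theorem holds as stated.

\begin{theorem}
\label{thm:exact}
For every nonempty $\mathcal D\subseteq\mathcal P$, the following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal D$ has a free pair at the top.
\item[(ii)] For individually rational NOGM mechanisms on $\mathcal D^N$, being pair efficient, being onto, and being TTC are equivalent.
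\item[(iii)] TTC is the unique individually rational, onto, and NOGM mechanism on $\mathcal D^N$.
\item[(iv)] $\mathcal D$ is top-attainable, and TTC is the unique individually rational, Pareto efficient, and NOGM mechanism on $\mathcal D^N$.
\end{itemize}
\end{theorem}

Among top-attainable domains, the top-two condition is therefore necessary and sufficient for the characterization by pair efficiency. For strategy-proofness, necessity holds without this qualification: every domain violating the top-two condition admits an individually rational, Pareto efficient, and strategy-proof mechanism other than TTC \citep[Theorem~2]{goel2026}. The corresponding statement for NOGM is false.

\begin{proposition}
\label{prop:beyond}
Let $n\ge4$, and let $\mathcal D^*$ consist of the preferences that neither rank $o_n$ first nor begin with $o_2,o_1$. Then $\mathcal D^*$ violates the top-two condition, but TTC is the unique individually rational, pair efficient, and NOGM mechanism on $(\mathcal D^*)^N$.
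\end{proposition}

Hence, for $n\ge4$ and under individual rationality and pair efficiency, NOGM singles out TTC on every domain where strategy-proofness does, and on some where it does not.

\section{Conclusion}
\label{sec:con}

We have found the exact limits of the theorem of \citet{doi2026} in two directions. On the full domain, the allocations that must be assumed to lie in the range are precisely the bilateral ones. With the original axioms, the domains on which the theorem holds are precisely those with a free pair at the top. Our uniqueness proofs use only the worst-case part of NOGM, while our counterexamples satisfy both parts.

Two questions are not settled here. We do not determine how far the free triple assumption in Theorem~\ref{thm:range} can be relaxed. Nor do we classify the domains without top-attainability on which the pair efficiency characterization alone holds. By Proposition~\ref{prop:beyond}, that classification differs from the one for strategy-proofness.

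\section*{APPENDIX A: Enforceable Trades}

We work with the following condition on a mechanism $\varphi$.
\begin{itemize}
\item[(W)] There are no $\succ\in\mathcal D^N$, $S\subseteq N$, and $\succ'_S\in\mathcal D^S$ such that every element of $\Omega(\succ'_S)$ dominates $\varphi(\succ)$ for $S$ at $\succ$.
\end{itemize}

\begin{lemma}
\label{lem:W}
NOGM implies \textup{(W)}. On a top-attainable domain, the two are equivalent.
\end{lemma}

\begin{proof}
By finiteness, each element of a set $\Omega(\cdot)$ is, for all members of $S$, weakly better than some worst element and weakly worse than some best element. Hence part (ii) of Definition~\ref{def:nogm} holds if and only if some element of $\Omega(\succ_S)$ is dominated by every element of $\Omega(\succ'_S)$. So (W) says exactly that (ii) never occurs.

Suppose that $\mathcal D$ is top-attainable and that (i) occurs. Then some $b$ in the range dominates every element of $\Omega(\succ_S)$ for $S$. Complete $\succ_S$ to a profile $\succ$ at which each $i\notin S$ ranks $b_i$ first. Then $b$ dominates $\varphi(\succ)$ for $N$. Since $N$ has a report that yields $b$, (W) fails.
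\end{proof}

A report $\succ'_S$ \textit{enforces} a trade $y$ of $S$ if every element of $\Omega(\succ'_S)$ executes $y$. A trade is \textit{enforceable} if some report enforces it. This is $\alpha$-effectiveness in the sense of \citet{aumann1960}. An allocation is enforceable exactly when it is in the range. The next lemma is a local form of the argument that \citet{doi2026} use for onto mechanisms.

\begin{lemma}
\label{lem:enforce}
Let $\varphi$ be individually rational and satisfy \textup{(W)}, and let $y$ be a trade of $S$.
\begin{itemize}
\item[(a)] If $y$ is enforceable and $y\succeq\varphi(\succ)$ at $\succ$, then $\varphi(\succ)$ executes $y$.
\item[(b)] If $\mathcal D$ has a free pair at the top and every allocation executing $y$ is in the range, then $y$ is enforceable.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) failed, the enforcing report would violate (W). For (b), let each $i\in S$ rank $y_i$ first and, if $y_i\neq o_i$, rank $o_i$ second. Fix any reports of the others, and let $x$ be the outcome. By individual rationality, $x$ maps $S$ onto $O_S$. Hence there is an allocation $b$ that agrees with $y$ on $S$ and with $x$ elsewhere. It is in the range, and $b\succeq x$ at the reported profile. By (a), $x=b$.
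\end{proof}

\section*{APPENDIX B: Omitted Proofs}
\renewcommand{\thesubsection}{B.\arabic{subsection}}
\setcounter{subsection}{0}

TTC is core-onto on every domain and onto on every top-attainable domain. Together with the facts in Section~\ref{sec:model}, this shows that it has all the properties required in Theorems~\ref{thm:range}--\ref{thm:toptwo} and Proposition~\ref{prop:beyond}.

\subsection{Proof of Theorem~\ref{thm:range}(a)}

An allocation $a$ \textit{moves} agent $i$ if $a_i\ne o_i$.

\begin{lemma}
\label{lem:chain}
Suppose that $\mathcal D$ has a free triple at the top and that $\varphi$ is individually rational and satisfies \textup{(W)}. Let $a$ move a nonempty set $M$ of agents, and suppose that every allocation moving fewer than $|M|$ agents is in the range. List the cycles of $a$ other than loops as $C_1,\dots,C_r$, in any order. Then there is a profile $\succ$ with $a_i\succ_i o_i$ for all $i\in M$ such that either
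\begin{itemize}
\item $\varphi(\succ)=a$; or
\item $C_r$ is a swap, and $\varphi(\succ)$ is obtained from $a$ by replacing $C_r$ with two loops.
\end{itemize}
\end{lemma}

\begin{proof}
Write $i^+$ for the owner of $a_i$. For each $s<r$, choose $h_s\in C_s$ and put $g_s=h_s^+$. Choose any $g_r\in C_r$. Let the preferences begin as follows:
\[
\begin{array}{l|l}
\text{agent}&\text{beginning of her preference}\\\hline
i\notin M& o_i\\
h_s\quad(s<r)& o_{g_s},\ o_{g_{s+1}},\ o_{h_s}\\
i\in C_s\setminus\{h_s\}\quad(s<r)& a_i,\ o_i\\
i\in C_r& a_i,\ a_{i^+}
\end{array}
\]
We make one modification: for $2\le s\le r$, the object $o_{h_{s-1}}$ is inserted at the front of the list of $g_s$. Every list consists of at most three distinct objects, so such a profile $\succ$ exists in $\mathcal D^N$. It satisfies $a_i\succ_i o_i$ on $M$. Let $x=\varphi(\succ)$. By individual rationality, $x$ moves nobody outside $M$. We record three observations.

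\begin{itemize}
\item[(1)] \textit{Let $y\succeq x$ be a trade of $S\subseteq M$. If $y$ contains a loop or $|M\setminus S|=1$, then $x$ executes $y$.}

Add to $y$ the loops of all agents outside $M$. Any allocation executing the enlarged trade moves fewer than $|M|$ agents, so both parts of Lemma~\ref{lem:enforce} apply.

\item[(2)] \textit{Let $s<r$, and suppose that $s=1$ or $x_{g_s}\ne o_{h_{s-1}}$. If $x_{h_s}=o_{g_s}$, then $x$ executes $C_s$. If the predecessor of $h_s$ in $C_s$ does not receive $o_{h_s}$, then all agents in $C_s\setminus\{h_s\}$ keep their endowments.}

Each $i\in C_s\setminus\{h_s\}$ receives $a_i$ or $o_i$. The first claim follows by going forward from $g_s$, and the second by going backward from the predecessor of $h_s$.

\item[(3)] \textit{If $s<r$ and $g_s$ keeps her endowment, then $x$ executes $(h_s\ g_{s+1})$.}

Agent $h_s$ does not receive her first choice, and $o_{h_s}$ is the first choice of $g_{s+1}$. So (1) applies to $(g_s)+(h_s\ g_{s+1})$.
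\end{itemize}

\noindent\textbf{Step 1.} We show that no $g_{s+1}$ receives $o_{h_s}$. Otherwise, take the least $s$ for which this happens. By (2), the agents in $C_s\setminus\{h_s\}$ keep their endowments, and by (3), $x$ executes $(h_s\ g_{s+1})$. Let $y$ agree with $a$ on $C_s$ and with $x$ on $M\setminus(C_s\cup\{g_{s+1}\})$. Then $y$ is a trade of $M\setminus\{g_{s+1}\}$ with $y\succeq x$ and $y_{h_s}\ne x_{h_s}$, contrary to (1). It follows that $a\succeq x$ and that (2) applies to every $s<r$.

\medskip
\noindent\textbf{Step 2.} Suppose that $x_i\ne a_i$ for some $i\in C_r$. By Step~1, $a_{i^+}\succeq_i x_i$. Consider the trade of $M\setminus\{i^+\}$ that gives $a_{i^+}$ to $i$ and $a_j$ to every other member $j$. By (1), $x$ executes it, and so $i^+$ keeps her endowment. If $C_r$ is a swap, this is the second alternative of the lemma. If $|C_r|\ge3$, apply the same argument to $i^+$, who does not receive $a_{i^+}$. It gives $x_j=a_j$ for all $j\notin\{i^+,i^{++}\}$. In particular $x_i=a_i$, a contradiction.

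\medskip
\noindent\textbf{Step 3.} It remains to consider the case in which $x$ executes $C_r$. If $x\ne a$, let $s<r$ be the largest index such that $x$ does not execute $C_s$. By (2), $h_s$ does not receive $o_{g_s}$. She does not receive $o_{g_{s+1}}$ either, because $C_{s+1}$ is executed. So she keeps her endowment. By (2), so does $g_s$, which contradicts (3). Hence $x=a$.
\end{proof}

Now let $\varphi$ be individually rational, bilaterally onto, and NOGM. We show that every allocation $a$ is in the range, by induction on the number of agents it moves. The allocation moving nobody is chosen when all agents rank their endowments first. Bilateral allocations are in the range by assumption. Any other $a$ has a cycle of length at least three, and Lemma~\ref{lem:chain} applies with that cycle last.

By Lemma~\ref{lem:enforce}(b), every trade is enforceable. By Lemma~\ref{lem:enforce}(a), $\varphi(\succ)$ is always in the core. Hence $\varphi=\tau$. \qed

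\subsection{Proof of Theorem~\ref{thm:range}(b)}

Fix a bilateral allocation $m$, and call a profile $\succ$ \textit{critical} if $\tau(\succ)=m$. For such a profile, let $Q(\succ)$ be the nonempty set of swaps of $m$ that are the last swap executed in some run at $\succ$.

\begin{lemma}
\label{lem:detour}
For every critical $\succ$ and every $p\in Q(\succ)$, there is an individually rational allocation $x=x(\succ,p)$ such that
\begin{itemize}
\item[(a)] $x$ does not execute $p$, and $x_i\succeq_i m_i$ for all $i\notin p$;
\item[(b)] $x$ executes every cycle $\gamma\ne p$ with $\gamma\succeq x$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p=(u\ v)$. Take a run in which $p$ is the last swap, and stop just before executing $p$. Then execute cycles other than $p$ for as long as there are any. Let $K$ be the set of remaining agents. The only cycle of the pointing graph on $K$ is $p$, and $m$ moves nobody in $K\setminus p$.

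For $w\in p$, the \textit{detour} of $w$ is the following walk. It goes from $w$ to the owner of her second choice in $O_K$ and then follows the pointers, stopping at its first arrival in $p$. If the second choice of $w$ is $o_w$, the detour is a loop. Define $x$ as follows.
\begin{itemize}
\item If the detour of $u$ ends at $v$, close it by giving $o_u$ to $v$, and execute this cycle.
\item Otherwise, if the detour of $v$ ends at $u$, close it by giving $o_v$ to $u$, and execute this cycle.
\item Otherwise, both detours are cycles. They are disjoint, since two detours that meet outside $p$ end at the same agent. Execute both.
\end{itemize}
All other agents in $K$ keep their endowments, and each $i\notin K$ receives $m_i$.

Each agent in $K\setminus p$ receives her endowment or her first choice in $O_K$. Each agent in $p$ receives her first or second choice in $O_K$, and at least one of them receives her second. Neither ranks her endowment first in $O_K$. This proves individual rationality and (a).

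For (b), let $\gamma\ne p$ be a cycle with $\gamma\succeq x$. Suppose first that $\gamma\not\subseteq K$, and let $C$ be the earliest removed cycle meeting $\gamma$. All objects of $\gamma$ were available when $C$ was removed. Hence any agent in both cycles receives the same object in both, and her successor again lies in both. Thus $\gamma=C$, which $x$ executes.

Suppose next that $\gamma\subseteq K\setminus p$. Then $\gamma\succeq m$ by (a), so the core allocation $m$ executes $\gamma$. Thus $\gamma$ is a loop, and $x$ executes it by individual rationality.

Finally, suppose that $\gamma\subseteq K$ meets $p$. Members of $p$ in $\gamma$ receive their first or second choice in $O_K$. Since $\gamma\ne p$, some $w\in p\cap\gamma$ receives her second choice in $\gamma$, and therefore also in $x$. The other agents on the cycle of $x$ through $w$ receive their first choices in $O_K$. Following $\gamma$ from $w$, we see that it coincides with that cycle.
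\end{proof}

We now define the mechanism. For a preference $\succ_i$, list the $n-2$ objects outside its top two by increasing index, numbering the positions from $0$. Let $\sigma(\succ_i)\in\{0,\dots,n-3\}$ be the position of its third choice. Fix an order of the swaps of $m$. At a critical profile, number the elements of $Q(\succ)$ from $0$ in this order, and let $p(\succ)$ be the one numbered $\sum_i\sigma(\succ_i)$ modulo $|Q(\succ)|$. Put
\[
\varphi(\succ)=
\begin{cases}
x(\succ,p(\succ))&\text{if $\succ$ is critical},\\
\tau(\succ)&\text{otherwise}.
\end{cases}
\]
This mechanism is individually rational and never chooses $m$. It chooses any $a\ne m$ when each agent $i$ ranks $a_i$ first. By Lemma~\ref{lem:W}, it remains to verify (W).

Suppose that every element of $\Omega(\succ'_S)$ dominates $x=\varphi(\succ)$ for $S$ at $\succ$. Call a report $\succ'_{-S}$ \textit{standard} if
\begin{itemize}
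\item each agent in a swap of $m$ disjoint from $S$ ranks her partner's object first and her own second; and
\item every other agent outside $S$ ranks her own object first.
\end{itemize}
Take any standard report and let $b=\varphi(\succ')$. By individual rationality, $b$ maps $N\setminus S$ onto $O_{N\setminus S}$, so it restricts to a trade of $S$. Since $b$ dominates $x$ for $S$, the allocation $x$ is not in the core at $\succ$. Hence $\succ$ is critical. Put $p=p(\succ)$.

Some cycle of $b$ within $S$ is not executed by $x$. By Lemma~\ref{lem:detour}(b), it is $p$. Every other cycle $\gamma$ of $b$ within $S$ satisfies $\gamma\succeq m$ at $\succ$ by Lemma~\ref{lem:detour}(a), and so it is a cycle of $m$. We have shown that $S$ is a union of cycles of $m$, that $p\subseteq S$, and that
\begin{equation}
\label{eq:standard}
\varphi_i(\succ'_S,\succ'_{-S})=m_i\quad\text{for all $i\in S$ and every standard report $\succ'_{-S}$.}
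\end{equation}
In particular, each $i\notin S$ ranks $m_i$ first in a standard report.

Since $b\ne m$, some swap of $m$ disjoint from $S$ is not executed by $b$. TTC executes this swap at $\succ'$, so $\succ'$ is critical. A run at $\succ'$ can begin with all the cycles of $m$ outside $S$. As $S$ contains a swap, it follows that $Q(\succ')$ contains a swap $q\subseteq S$. Moreover, $m$ has at least two swaps, so $n\ge4$ and $|Q(\succ')|\le n/2\le n-2$.

Let $j$ belong to a swap of $m$ outside $S$, and vary her report while keeping her top two objects fixed. The report of $N\setminus S$ stays standard. No run changes, because $j$ never points below her endowment. Thus the profile stays critical and $Q(\succ')$ is unchanged. By the free triple assumption, $\sigma(\succ'_j)$ takes all of its $n-2$ values, so we can arrange that $p(\succ')=q$. Then $\varphi(\succ')$ does not execute $q$, contrary to \eqref{eq:standard}. \qed

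\subsection{Proof of Theorem~\ref{thm:gsp}}

Let $\varphi$ be individually rational and group strategy-proof, with all single swaps in its range. It satisfies (W). We first recall the standard monotonicity argument \citep{papai2000,takamiya2001}, which is valid on any domain. Let $x=\varphi(\succ)$, and suppose that every object above $x_i$ under $\succ'_i$ is above $x_i$ under $\succ_i$. Strategy-proofness at $\succ$ and at $(\succ'_i,\succ_{-i})$ gives $\varphi_i(\succ'_i,\succ_{-i})=x_i$. If the assignment of some $j$ changed, then $\{i,j\}$ could manipulate at one of these two profiles. Hence $\varphi(\succ'_i,\succ_{-i})=x$.

Now repeat the induction in the proof of Theorem~\ref{thm:range}(a). The only new case is a bilateral allocation $a$ with at least two swaps. Suppose that $a$ is not in the range. For each swap $C$ of $a$, let $a^C$ be $a$ with $C$ replaced by two loops. Lemma~\ref{lem:chain}, applied with $C$ last, gives a profile $\succ^C$ such that $\varphi(\succ^C)=a^C$ and $a_i\succ^C_i o_i$ for $i\in C$.

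Fix a profile $\succ^\circ$ at which each $i$ ranks $a_i$ first and, if $a_i\neq o_i$, ranks $o_i$ second. Every object above $a^C_i$ under $\succ^\circ_i$ is also above it under $\succ^C_i$. Changing one preference at a time gives $\varphi(\succ^\circ)=a^C$. This cannot hold for two different swaps $C$. Hence $\varphi$ is onto, and it is TTC by Theorem~\ref{thm:range}(a). \qed

\subsection{Proof of Theorem~\ref{thm:toptwo}}

We first prove that (i) implies (iii), in a form that Appendix~C also uses. In the next two lemmas, the domain is arbitrary, and $\varphi$ is individually rational, pair efficient, and satisfies (W).

A \textit{stage} consists of a set $Z\subsetneq N$, possibly empty, and a report $\succ_Z$ that enforces some trade $z$ of $Z$. Put $K=N\setminus Z$. At every profile extending $\succ_Z$, the agents in $K$ receive the objects in $O_K$. A trade $y$ of $S\subseteq K$ is \textit{enforceable at the stage} if some report $(\succ_Z,\succ'_S)$ enforces $z+y$. By Lemma~\ref{lem:enforce}(a), such a trade is executed at every profile $\succ$ extending $\succ_Z$ at which $y\succeq\varphi(\succ)$.

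\begin{lemma}
\label{lem:insert}
Fix a stage and a cycle $\gamma=(i_1\,\cdots\,i_k)$ in $K$, with $k\ge2$ and indices modulo $k$. Suppose that the cycle obtained by deleting $i_2$ is enforceable at the stage. Suppose also that each of the ordered pairs
\[
(o_{i_2},o_{i_3})\qquad\text{and}\qquad(o_{i_{\ell+1}},o_{i_\ell})\quad(2\le\ell\le k)
\]
is ranked first and second within $O_K$ by some preference in $\mathcal D$. Then $\gamma$ is enforceable at the stage.
\end{lemma}

\begin{proof}
Let $i_1$ report a preference of the first kind, and let each $i_\ell$ with $\ell\ge2$ report the corresponding preference of the second kind. Let $x$ be the outcome for any reports of $K\setminus\gamma$. If $x_{i_1}\ne o_{i_2}$, then all members of the shorter cycle weakly prefer it to $x$, so it is executed. Thus $x_{i_1}=o_{i_3}$, and individual rationality gives $x_{i_2}=o_{i_2}$. Agents $i_1$ and $i_2$ then prefer each other's assignments, contrary to pair efficiency. Hence $x_{i_1}=o_{i_2}$. Individual rationality now gives $x_{i_\ell}=o_{i_{\ell+1}}$ successively for $\ell=2,\dots,k$.
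\end{proof}

\begin{lemma}
\label{lem:stage}
Fix a stage, and suppose that the top-two condition holds within every nonempty subset of $K$. At every profile extending $\succ_Z$, the agents in $K$ receive their TTC assignments in the market with agents $K$ and objects $O_K$.
\end{lemma}

\begin{proof}
Loops in $T(K)$ are enforceable at the stage by individual rationality. By Lemma~\ref{lem:insert} and induction on length, so are all cycles in $T(K)$. Fix $\succ_K$, and let $C$ be the first cycle of a run on $K$. It lies in $T(K)$ and gives its members their first choices in $O_K$. It is therefore executed at every profile extending $\succ_{Z\cup C}$. Either $C=K$, or $\succ_{Z\cup C}$ defines a new stage and we conclude by induction on $|K|$.
\end{proof}

Taking $Z=\emptyset$ shows that (i) implies (iii).

Now assume (ii). A \textit{schedule} is a nonempty sequence of disjoint cycles $C_1,\dots,C_t$ such that $C_s\subseteq T(K_s)$ for all $s$, where $K_s=N\setminus(C_1\cup\dots\cup C_{s-1})$. Every nonempty initial segment of a run is a schedule. In a \textit{canonical report} for a schedule, each $i\in C_s$ ranks the object that $C_s$ gives her first within $O_{K_s}$ and, if it is not $o_i$, ranks $o_i$ second within $O_{K_s}$. Such a report exists by the top-two condition. Whatever the others report, some run then begins with the schedule. Moreover, individual rationality shows, successively for $s=1,\dots,t$, that $\varphi$ gives the objects in $O_{C_s}$ to the agents in $C_s$.

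We claim that $C_1+\dots+C_t$ is enforceable for every schedule, and we argue by downward induction on the number of agents covered. If the schedule covers $N$, this trade is the core allocation at a canonical report, so it is in the range. Otherwise, fix a canonical report and any reports of the others, and let $x$ be the outcome. Let $C_{t+1}$ be the next cycle of a run that begins with the schedule. The trade $C_1+\dots+C_{t+1}$ is enforceable by the induction hypothesis. For each $s\le t+1$, it gives every member of $C_s$ her first choice in $O_{K_s}$, while $x$ gives her some object in $O_{K_s}$. By Lemma~\ref{lem:enforce}(a), $x$ executes it. So the canonical report enforces $C_1+\dots+C_t$.

Finally, let $C_1,\dots,C_r$ be a run at an arbitrary profile $\succ$. If $\varphi(\succ)$ executes $C_1,\dots,C_{t-1}$, then $C_1+\dots+C_t\succeq\varphi(\succ)$, so it executes $C_t$ as well. Hence $\varphi(\succ)=\tau(\succ)$. \qed

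\subsection{Proof of Theorem~\ref{thm:exact}}

Theorem~\ref{thm:toptwo} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). Then TTC chooses a cycle of length $n$ at some profile. At that profile every object is someone's first choice, so $\mathcal D$ is top-attainable. Every Pareto efficient mechanism is then onto, and (iv) follows.

To show that (iv) implies (i), let $\mathcal D$ be top-attainable without a free pair at the top. After relabeling, no preference in $\mathcal D$ begins with $o_2,o_1$. Call a profile \textit{exceptional} if
\begin{itemize}
\item agent 1 ranks $o_2$ first and agent 2 ranks $o_1$ first; and
\item giving agent 1 her second choice and everyone else her first choice defines a single cycle of length $n$.
\end{itemize}
Let $\varphi$ choose this cycle at exceptional profiles and agree with TTC elsewhere.

Any reports of agents 1 and 2 that satisfy the first condition extend to an exceptional profile. Indeed, the second choice of agent 1 is some $o_c$ with $c\ge3$. Take a cycle $(2\ 1\ c\,\cdots)$ of length $n$, and let agents $3,\dots,n$ rank their objects in this cycle first. At an exceptional profile TTC executes $(1\ 2)$, so $\varphi\ne\tau$. The mechanism $\varphi$ is individually rational. It is Pareto efficient because, at exceptional profiles, $n-1$ agents receive their first choices.

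By Lemma~\ref{lem:W}, it remains to verify (W). Suppose that every element of $\Omega(\succ'_S)$ dominates $x=\varphi(\succ)$ for $S$ at $\succ$. Let $b$ be an element obtained when all agents outside $S$ rank their endowments first. Then $b$ restricts to a trade of $S$. So $x$ is not in the core, and $\succ$ is exceptional. Only agent 1 can improve on $x$. Hence $1\in S$, and every element of $\Omega(\succ'_S)$ gives $o_2$ to agent 1 and $x_i$ to each other $i\in S$. Since $b$ restricts to a trade of $S$, we have $2\in S$.

Suppose that $S$ has a third member. Follow the cycle $x$ from her until reaching the agent $j$ with $x_j=o_2$. This path avoids agent 1, who comes directly after agent 2, so all agents on it belong to $S$. Then $b_j=o_2=b_1$, which is impossible. Thus $S=\{1,2\}$, and $\succ'_S$ enforces $(1\ 2)$.

Let $o_k$ be the first choice under $\succ'_1$. Individual rationality excludes $k=1$. If $k\ge3$, let agent $k$ rank $o_1$ first. The resulting profile is not exceptional, and TTC gives $o_k$ to agent 1, a contradiction. Hence $\succ'_1$ ranks $o_2$ first. By the same argument, $\succ'_2$ ranks $o_1$ first. These reports extend to an exceptional profile, at which $(1\ 2)$ is not executed. This contradiction proves (W), so (iv) fails. \qed

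\section*{APPENDIX C: Separating NOGM from Strategy-Proofness}

We prove Proposition~\ref{prop:beyond}. On $\mathcal D^*$ we have $T(N)=N\setminus\{n\}$, so the missing beginning $o_2,o_1$ violates the top-two condition. Let $\varphi$ be individually rational, pair efficient, and NOGM.

Suppose that $K\subseteq N$ omits some agent $k\ne n$. Then any distinct $o_i,o_j\in O_K$ can be ranked first and second within $O_K$. To see this, use a preference beginning with $o_1,o_j$ if $i=1$, and one beginning with $o_k,o_i,o_j$ otherwise. Hence Lemma~\ref{lem:stage} applies at every stage in which $Z$ contains an agent other than $n$. This has the following consequence.
\begin{itemize}
\item[(E)] If a cycle $\gamma\subseteq N\setminus\{n\}$ is enforceable, then so is every trade of the form $\gamma+y$.
\end{itemize}
Indeed, let the members of $\gamma$ make an enforcing report, and let each agent $i$ involved in $y$ rank $y_i$ first within $O_{N\setminus\gamma}$. TTC on $N\setminus\gamma$ then executes $y$.

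\medskip
\noindent\textbf{Step 1.} \textit{Every cycle in $N\setminus\{n\}$ other than $(1\ 2)$ is enforceable.}

Loops are enforceable by individual rationality. Lemma~\ref{lem:insert} with $Z=\emptyset$ and induction on length cover all cycles that omit agent 1 or agent 2. Now take a cycle of length at least three that contains both. If it gives $o_2$ to agent 1, label it so that $i_1=1$ and $i_2=2$. Otherwise, label it so that $i_2=1$. In either case none of the pairs in Lemma~\ref{lem:insert} is $(o_2,o_1)$, and the shorter cycle omits agent 1 or agent 2. So the lemma applies.

\medskip
Let $H=\{3,\dots,n-1\}$, which is nonempty.

\medskip
\noindent\textbf{Step 2.} \textit{If agents 1 and 2 rank each other's endowments first and the outcome has a cycle $\gamma\subseteq H$, then the outcome executes $(1\ 2)$.}

The trade $\gamma+(1\ 2)$ is enforceable by Step~1 and (E), so Lemma~\ref{lem:enforce}(a) applies.

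\medskip
\noindent\textbf{Step 3.} \textit{If a cycle $\delta$ contains $n$ and avoids $1$, $2$, and $3$, then $(1\ 2)+\delta$ is enforceable.}

Let the report of agent 1 begin with $o_2,o_n,o_1$, and that of agent 2 with $o_1,o_2$. Let the report of each $i\in\delta$ begin with $o_1,\delta_i,o_i$, or with $o_1,o_n$ if $\delta$ is a loop. Let $x$ be the outcome for any reports of the others. By individual rationality, the coalition $\{1,2\}\cup\delta$ receives its own objects. Its complement is a nonempty subset of $H$, so $x$ has a cycle $\gamma\subseteq H$. By Step~2, $x$ executes $(1\ 2)$. No member of $\delta$ then receives $o_1$, so $\gamma+\delta\succeq x$. By Step~1, (E), and Lemma~\ref{lem:enforce}(a), $x$ executes $\delta$.

\medskip
\noindent\textbf{Step 4.} \textit{The swap $(1\ 2)$ is enforceable.}

Let the report of agent 1 begin with $o_2,o_3$, and that of agent 2 with $o_1,o_2$. Suppose that, for some reports of the others, the outcome $x$ does not execute $(1\ 2)$. Then $x_1\ne o_2$, since otherwise individual rationality would give $x_2=o_1$.

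Let agent 1 point to agent 3, and let every other agent point to the owner of her first choice. Take a cycle $\gamma$ of this graph. It avoids $n$, differs from $(1\ 2)$, and satisfies $\gamma\succeq x$. By Step~1 and Lemma~\ref{lem:enforce}(a), $x$ executes it. By Step~2, $\gamma\not\subseteq H$. Since agent 2 points to agent 1, the cycle $\gamma$ contains agents 1 and 3.

Agent 2 either keeps her endowment or receives $o_1$, and in the latter case she belongs to $\gamma$. Hence the cycle $\delta$ of $x$ through $n$ avoids $1$, $2$, and $3$. The trade $(1\ 2)+\delta$ is enforceable by Step~3 and satisfies $(1\ 2)+\delta\succeq x$. So $x$ executes $(1\ 2)$, a contradiction.

\medskip
Finally, take any profile $\succ$ and the first cycle $C$ of a run. It lies in $N\setminus\{n\}$, so it is enforceable by Steps~1 and~4. It gives its members their first choices, so it is executed at every profile extending $\succ_C$. Thus $\succ_C$ defines a stage, and Lemma~\ref{lem:stage} gives $\varphi(\succ)=\tau(\succ)$. \qed

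\end{document}
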